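\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\mi}{\mathrm i}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\pt}{\partial^\tau}
\newcommand{\jmp}[1]{[\![#1]\!]}
\newcommand{\bal}{\boldsymbol\alpha}
\newcommand{\bbe}{\boldsymbol\beta}
\newcommand{\bep}{\boldsymbol\varepsilon}
\newcommand{\by}{\mathbf y}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bF}{\mathbf F}
\newcommand{\bE}{\mathbf E}
\newcommand{\bw}{\mathbf w}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cW}{\mathcal W}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
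\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Explicit interior--exterior coupling of arbitrary order for the wave equation, with error bounds uniform in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three-dimensional acoustic wave equation is considered with data supported in a bounded, possibly non-convex polyhedron. We couple finite elements of degree $k$ and explicit time stepping in the polyhedron to boundary elements and $m$-stage Radau IIA convolution quadrature on its boundary. Earlier error bounds for couplings with an explicit interior scheme are of second order in time, with constants that depend on the final time. For all $k$ and $m$ we obtain the error $O(h^{k+1}+\tau^{2m-1})$ in $L^2$, and $O(h^k+\tau^{2m-1})$ for the gradient and the boundary functions, with constants independent of time. The interior scheme can be built from any explicit Runge--Kutta method of linear order exactly $2m-1$, for any CFL number at which that method is strictly stable. No stabilization term is needed on the boundary. The construction adds a second jump to the Galerkin form of the Radau IIA method. This jump makes the step explicit, and its energy is absorbed by the dissipation of the first.
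\end{abstract}

\section{Introduction}

A wave generated in a bounded region can be computed on that region alone if the exterior is replaced by a transparent boundary condition. On a non-convex region this condition must return the waves that leave and later come back, and retarded boundary integral equations do so exactly. Their discretization by convolution quadrature is implicit, whereas in the interior one would like to step explicitly. The difficulty is to join the two without losing stability or accuracy.

Abboud, Joly, Rodr\'iguez \& Terrasse \cite{AJRT} coupled an explicit interior scheme to a space-time Galerkin method on the boundary. Banjai, Lubich \& Sayas \cite{BLS} proved convergence for a coupling of the leapfrog method with BDF2 convolution quadrature. Their Theorem~9.1 bounds the error of linear elements by $C(t)(h+\tau^2)$, where $\tau$ is the step size and $C(t)$ grows polynomially. Their scheme contains a stabilization term and is analysed under half the step size limit of the leapfrog method; they note that the limit can be approached by increasing the stabilization. The approach was carried over to Maxwell's equations by Kov\'acs \& Lubich \cite{KL} and to elastic waves by Eberle \cite{Ebe}. Banjai \cite{Ban} derived a simpler scheme from the second-order formulation, without the stabilization term and for a wider class of A-stable multistep methods.

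All these convolution quadrature couplings are of order two in time, the maximum for an A-stable multistep method. Runge--Kutta convolution quadrature has arbitrarily high order \cite{LO,BLM}. Banjai \& Lubich \cite{BL} studied when it preserves the positivity of the boundary operators, with explicit coupling as one motivation, but we know of no explicit interior scheme that has been shown to converge with it. One can use the same implicit method on both sides, as Hassell \& Sayas \cite{HS} do with the trapezoidal rule, at the price of an implicit interior step. For the different problem of coupling finite element regions, explicit--implicit schemes of order four are due to Chabassier \& Imperiale \cite{CI}.

In this paper we give an explicit coupling of arbitrarily high order. Its error bound, Theorem~\ref{thm:main}, improves on that of \cite{BLS} in four respects.
\begin{itemize}
\item The temporal order is $2m-1$ for every $m$. This is the full classical order of the Radau IIA method, and it holds also for the boundary functions.
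\item The $L^2$ error has the optimal order $h^{k+1}$, on non-convex domains and without quasi-uniformity of the mesh.
\item The constant does not depend on time. For smooth data of finite duration, the bound holds uniformly on $[0,\infty)$.
\item The coupling does not reduce the CFL number of the underlying explicit method, and every CFL number can be reached with a suitable such method.
\end{itemize}
For example, linear elements and $m=2$ give the $L^2$ error $O(h^2+\tau^3)$, with step sizes that may exceed the leapfrog limit. These results concern a new scheme, whose steps cost more than those of \cite{BLS}. As in that paper, the error analysis is for constant coefficients and smooth data. When the underlying explicit method has even order we prove stability only (Remark~\ref{rem:even}).

The construction starts from the form of the Radau IIA method as a discontinuous Galerkin method \cite{LR}, in which energy is dissipated by the jump at the beginning of a step. We allow a second jump at the end of the step, which produces energy. The two jumps satisfy a single linear relation, and a B\'ezout identity solves it without inverting an operator. Predicting the first jump from earlier steps makes the second one small enough to retain the full order. Related energy laws for uncoupled Runge--Kutta methods are studied by Sun \& Shu \cite{SS} and Jiao, Sun \& Wu \cite{JSW}.

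Section~2 constructs the explicit step. Section~3 recalls the boundary integral formulation, and Section~4 describes the discretization. In Section~5 we prove stability, writing the coupled scheme as an evolution equation with a skew-adjoint operator in the manner of Laliena \& Sayas \cite{LS} and of \cite{HS}. Section~6 gives local bounds for the Radau IIA method on the whole space, from which the uniformity in time comes. Section~7 treats the spatial error for an implicit comparison scheme, and Section~8 contains the final error bound.

\section{Preparation: an explicit variant of the Radau IIA method}

\subsection{Radau IIA method and convolution quadrature}

Fix $m\ge1$. Let $\PP$ be the space of polynomials in $\theta\in[0,1]$ of degree at most $m-1$. For a Hilbert space $X$, let $\PP(X)$ be the space of such polynomials with coefficients in $X$, with the norm of $L^2(0,1;X)$. This norm dominates the values of a polynomial and of its derivatives. Define $\ell_0,\ell_1\in\PP$ by
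\[
\int_0^1\ell_i\,w\,d\theta=w(i)\qquad\text{for all } w\in\PP .
\]
Let $0<\tau\le1$ and $t_n=n\tau$. Sequences are understood to vanish for $n<0$. For $Y^n\in\PP(X)$, representing a function at the times $t_n+\theta\tau$, we put
\[
\jmp Y^n=Y^n(0)-Y^{n-1}(1),\qquad (\pt Y)^n=\tau^{-1}\bigl((Y^n)'+\jmp Y^n\ell_0\bigr).
\]
If $F^n$ interpolates $f(t_n+\theta\tau)$ at the Radau nodes $0<c_1<\dots<c_m=1$, then $\pt Y=AY+F$ is the $m$-stage Radau IIA method for $\dot y=Ay+f$, $y(0)=0$, with stage values $Y^n(c_i)$. This method has classical order $2m-1$; see \cite{LR} and \cite[Section IV.5]{HW}.

The generating function of $\pt$ is $\delta(\zeta)/\tau$, where $\delta(\zeta)Y=Y'+(Y(0)-\zeta Y(1))\ell_0$. For $Y\in\PP$,
\[
2\Re(\delta(\zeta)Y,Y)=|Y(0)-\zeta Y(1)|^2+(1-|\zeta|^2)|Y(1)|^2 .
\]
For $|\zeta|<1$, an eigenfunction with an eigenvalue $z$ in $\Re z\le0$ would satisfy $Y(0)=Y(1)=0$ and $Y'=zY$, which is impossible. So the eigenvalues have positive real part. In particular,
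\begin{equation}\label{res}
\|(\delta(0)-z)^{-1}\|\le C/(1+|z|),\qquad \Re z\le0 .
\end{equation}
If $K(s)$ is analytic for $\Re s>0$, the convolution quadrature $K(\pt)$ is the discrete convolution with the Taylor coefficients of $K(\delta(\zeta)/\tau)$ \cite{LO}. Products of such functions correspond to compositions.

\subsection{A step with two jumps}

Given an operator $Z$ on $X$, $y\in X$ and $G\in\PP(X)$, consider the equations
\begin{equation}\label{step}
Y'+\alpha\ell_0+\beta\ell_1=ZY+G,\qquad Y(0)=y+\alpha,\qquad y_+=Y(1)+\beta
\end{equation}
for $Y\in\PP(X)$ and $\alpha,\beta,y_+\in X$. For $\beta=0$ this is a Radau IIA step. Its stability function $R$ is defined by $y_+=R(z)y$ for $Z=z\in\mathbb C$, $G=0$, and satisfies $R(z)=e^z+O(z^{2m})$. The inner product of \eqref{step} with $Y$ gives
\begin{equation}\label{energy}
\|y_+\|^2-\|y\|^2+\|\alpha\|^2-\|\beta\|^2=2\Re(ZY+G,Y).
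\end{equation}
We introduce the real polynomials
\[
q_0(z)=\sum_{i=0}^{m-1}\ell_0^{(i)}(0)z^{m-1-i}-z^m,\qquad
q_1(z)=\sum_{i=0}^{m-1}\ell_1^{(i)}(0)z^{m-1-i}.
\]

\begin{lemma}\label{lem:alg}
For bounded $Z$ and given $y,G,\alpha,\beta$, the equations \eqref{step} have a solution if and only if
\begin{equation}\label{rel}
q_0(Z)\alpha+q_1(Z)\beta=Z^my+\sum_{i=0}^{m-1}Z^{m-1-i}G^{(i)}(0).
\end{equation}
The solution is then obtained from $Y(0)=y+\alpha$ and
\begin{equation}\label{rec}
Y^{(i+1)}(0)=ZY^{(i)}(0)+G^{(i)}(0)-\alpha\ell_0^{(i)}(0)-\beta\ell_1^{(i)}(0).
\end{equation}
Moreover, $q_0$ has no zeros in $\Re z\le0$, and
\begin{equation}\label{pade}
R(z)=(-1)^{m-1}\frac{q_1(-z)}{q_0(z)},\qquad q_0(z)q_0(-z)-q_1(z)q_1(-z)=(-1)^mz^{2m}.
\end{equation}
\end{lemma}

\begin{proof}
The first equation in \eqref{step} is equivalent to \eqref{rec} for $0\le i\le m-1$, with $Y^{(m)}(0)=0$. Solving the recursion turns the last condition into \eqref{rel}. If $q_0(z)=0$, there is a scalar solution with $\alpha=1$ and $y=\beta=G=0$. It satisfies $(\delta(0)-z)Y=0$ and $Y(0)=1$, so $\Re z>0$.

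For $G=0$, the reflection $\theta\mapsto1-\theta$ maps \eqref{step} to itself, with $(z,y,\alpha,\beta)$ replaced by $(-z,y_+,-\beta,-\alpha)$. Hence
\begin{equation}\label{refl}
z^my_+=(-1)^{m-1}\bigl(q_1(-z)\alpha+q_0(-z)\beta\bigr).
\end{equation}
Taking $\beta=0$, $\alpha=z^m$, $y=q_0(z)$ gives the formula for $R$. For imaginary $z$, \eqref{energy} then reads $|q_0(z)|^2-|q_1(z)|^2=|z|^{2m}$, which proves the polynomial identity.
\end{proof}

\begin{lemma}\label{lem:step}
Let $Z$ be a normal operator, possibly unbounded, with spectrum in $\Re z\le0$. With $C$ depending only on $m$, the solutions of \eqref{step} satisfy
\[
\|Y\|\le C(\|y\|+\|\beta\|+\|G\|),\qquad \|ZY\|\le C(\|y_+-y\|+\|\beta\|+\|G\|).
\]
\end{lemma}

\begin{proof}
By the spectral theorem we may assume $Z=z$ is a scalar. With $H=G-\beta\ell_1$ we have $Y=(\delta(0)-z)^{-1}(y\ell_0+H)$. So \eqref{res} gives the first bound, and also
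\[
|z|\,\|Y\|\le C\Bigl(\frac{|z|}{1+|z|}|y|+\|H\|\Bigr),\qquad |y_+-y-(R(z)-1)y|\le|\beta|+C\|H\|.
\]
For $z\ne0$, a Radau IIA step with $y=1$, $G=0$ has $\alpha=z^m/q_0(z)\ne0$, so $|R(z)|<1$ by \eqref{energy}. Together with $R'(0)=1$ and $R(\infty)=0$ this yields $|R(z)-1|\ge c|z|/(1+|z|)$ for $\Re z\le 0$. The second bound follows.
\end{proof}

\subsection{Explicit choice of the jumps}

Let $\nu>0$, and let $S$ be a real polynomial such that
\begin{equation}\label{S}
S(z)=e^z+c_Sz^{2m}+O(z^{2m+1}),\quad c_S\ne0,\qquad |S(z)|<1\ \text{ for } z\in\mi[-\nu,\nu]\setminus\{0\}.
\end{equation}
Thus $S$ is the stability function of an explicit Runge--Kutta method of linear order exactly $2m-1$ that is strictly stable up to the CFL number $\nu$. Define $a$ and $b$ by
\[
z^{2m}a(z)=S(z)q_1(z)+(-1)^mq_0(-z),\qquad z^{2m}b(z)=-S(z)q_0(z)-(-1)^mq_1(-z).
\]

\begin{lemma}\label{lem:bezout}
The functions $a,b$ are polynomials with $aq_0+bq_1=1$, and $|b|<|a|$ on $\mi[-\nu,\nu]$. A polynomial $S$ with \eqref{S} exists for every $m$ and every $\nu$.
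\end{lemma}

\begin{proof}
(a) Assume at first only that $S(z)=e^z+O(z^{2m})$. By \eqref{pade}, the right-hand sides above equal $(-1)^mq_0(-z)(1-S(z)R(-z))$ and $q_0(z)(R(z)-S(z))$. Both are $O(z^{2m})$, so $a$ and $b$ are polynomials. The second identity in \eqref{pade} gives $aq_0+bq_1=1$. On expanding the squares, where the mixed terms cancel, it also gives
\begin{equation}\label{ab}
1-|S(z)|^2=|z|^{2m}\bigl(|a(z)|^2-|b(z)|^2\bigr),\qquad z\in\mi\R .
\end{equation}
Near $0$ the left-hand side is $-2c_Sz^{2m}+O(z^{2m+1})$. Hence \eqref{S} is equivalent to $|b|<|a|$ on $\mi[-\nu,\nu]$.

(b) Let $T$ be the Taylor polynomial of $e^z$ of degree $2m-1$. Take $S=T+z^{2m}g$, where the real polynomial $g$ approximates $(R-T)/z^{2m}$ uniformly on $\mi[-\nu,\nu]$. Then $b=q_0(R-S)/z^{2m}$ is as small as we please there, and $a=(1-bq_1)/q_0$ is close to $1/q_0$. So $|b|<|a|$.
\end{proof}

By the lemma we can fix $\varrho\in[0,1)$ such that
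\begin{equation}\label{kappa}
\kappa:=\Bigl(\frac2{1+\varrho}\Bigr)^m\max_{\mi[-\nu,\nu]}\Bigl|\frac ba\Bigr|<1,
\qquad\text{and we put}\qquad
\chi(\zeta)=\Bigl(\frac{1-\zeta}{1-\varrho\zeta}\Bigr)^m=\sum_{j\ge0}\chi_j\zeta^j .
\end{equation}
Note that $\chi_0=1$ and $\max_{|\zeta|\le1}|\chi(\zeta)|=(2/(1+\varrho))^m$.

Let $Z$ be skew-adjoint with $\|Z\|\le\nu$. The \emph{explicit step} from $y^n$ with inhomogeneity $G^n$ first computes
\begin{equation}\label{expl}
\begin{aligned}
\widehat\alpha^n&=-\sum_{j=1}^n\chi_j\alpha^{n-j},&
r^n&=Z^my^n+\sum_{i=0}^{m-1}Z^{m-1-i}(G^n)^{(i)}(0)-q_0(Z)\widehat\alpha^n,\\
\alpha^n&=\widehat\alpha^n+a(Z)r^n,& \beta^n&=b(Z)r^n .
\end{aligned}
\end{equation}
These jumps satisfy \eqref{rel}, since $aq_0+bq_1=1$. The step then computes $Y^n$ from \eqref{rec} and sets $y^{n+1}=Y^n(1)+\beta^n$. Only multiplications by $Z$ occur. As $\chi$ is rational of degree $m$, the predictor $\widehat\alpha^n$ can be updated with $m$ auxiliary vectors. If $\widehat\alpha^n=0$ and $G^n=0$, then \eqref{refl} and \eqref{pade} give $y^{n+1}=S(Z)y^n$. The analysis uses only \eqref{step} and the relation
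\begin{equation}\label{beta}
\beta^n=b(Z)a(Z)^{-1}(\chi*\alpha)^n,
\end{equation}
where $\chi*$ denotes convolution with $(\chi_j)$.

\begin{example}
For $m=2$ we have $q_0=-6+4z-z^2$ and $q_1=6-2z$. The choice
\[
S=1+z+\frac{z^2}2+\frac{z^3}6+\frac{z^4}{36}\qquad\text{gives}\qquad a=-\frac{3+z}{18},\quad b=\frac{z(2+z)}{36},
\]
and $|S|^2=1-|z|^4(36-|z|^4)/1296$ on the imaginary axis. Every $\nu<\sqrt6$ is admissible. For $\nu=2$ we have $\max|b/a|^2=8/13$, and $\varrho=4/5$ satisfies \eqref{kappa}.
\end{example}

\section{Boundary integral formulation of the wave equation}

\subsection{First-order formulation}\label{sec:problem}

Let $\Omega\subset\R^3$ be a bounded Lipschitz polyhedron with boundary $\Gamma$ and exterior $\Omega^+$. We consider
\begin{equation}\label{wave}
\ddot p-\Delta p=f\quad\text{in }\R^3\times(0,\infty),\qquad p(0)=\dot p(0)=0 .
\end{equation}
Then $u=\dot p$ and $v=\nabla p$ solve the system $\dot u=\nabla\cdot v+f$, $\dot v=\nabla u$ used in \cite{BLS}. With $k\ge1$ the degree of the finite elements, put $N=k+2m+3$. We assume that $f\in W^{N,1}_{\rm loc}(\R;H^N(\R^3))$ vanishes for $t<0$ and outside $\overline\Omega$, and we write
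\begin{equation}\label{M}
M(t)=\sum_{j=0}^N\int_0^t\|\partial_t^jf(t')\|_{H^N(\R^3)}\,dt' .
\end{equation}

Smooth initial values $p_0,p_1$ and a smooth inhomogeneity on $[0,\infty)$, all supported in $\Omega$, are reduced to this case as follows. Put $p_{j+2}=\Delta p_j+\partial_t^jf(0)$ and
\begin{equation}\label{lift}
\pi(t)=\eta(t)\sum_{j=0}^{N+2}\frac{t^j}{j!}\,p_j ,
\end{equation}
where $\eta$ is smooth, equals $1$ near $0$, and vanishes for $t\ge1$. Then $p-\pi$ solves \eqref{wave} with the inhomogeneity $f-\ddot\pi+\Delta\pi$, which is supported in $\Omega$ and is $O(t^{N+1})$ at $t=0$. The function $\pi$ is known, has no boundary data, and is added back to the numerical solution.

\subsection{Calder\'on operator}

We write $\gamma^\mp$ for the interior and exterior traces, and $\gamma_n^\mp$ for the normal traces of vector fields, with the normal pointing out of $\Omega$. For $\Re s>0$, let $\mathsf S(s)$ and $\mathsf D(s)$ be the single and double layer potentials of $s^2-\Delta$. With the associated boundary integral operators $\mathsf V,\mathsf K,\mathsf K^T,\mathsf W$, put
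\[
\mathsf B(s)=\begin{pmatrix}s\mathsf V(s)&\mathsf K(s)-\frac12I\\-\mathsf K^T(s)+\frac12I&s^{-1}\mathsf W(s)\end{pmatrix}.
\]
This is the Calder\'on operator of \cite{BLS} plus a skew-symmetric matrix, as in \cite{BL}. We need only the jump relations; see \cite{LS} or \cite[Section 3]{BLS}. For $\varphi\in H^{-1/2}(\Gamma)$ and $\psi\in H^{1/2}(\Gamma)$, the fields
\[
u^*=s\mathsf S(s)\varphi+\mathsf D(s)\psi\in H^1(\R^3\setminus\Gamma),\qquad v^*=s^{-1}\nabla u^*
\]
depend analytically on $s$, satisfy $su^*=\nabla\cdot v^*$ in $\R^3\setminus\Gamma$, and
\begin{equation}\label{jumps}
\varphi=\gamma_n^-v^*-\gamma_n^+v^*,\qquad\psi=\gamma^+u^*-\gamma^-u^*,\qquad
\mathsf B(s)\begin{pmatrix}\varphi\\\psi\end{pmatrix}=\begin{pmatrix}\gamma^-u^*\\-\gamma_n^+v^*\end{pmatrix}.
\end{equation}
The boundary functions $\varphi=-\gamma_nv$ and $\psi=\gamma u$ of the solution of \eqref{wave} represent it in $\Omega^+$ and represent zero in $\Omega$. Hence, for $w\in H^1(\Omega)$,
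\[
(\dot u,w)=-(v,\nabla w)-\langle\varphi,\gamma w\rangle_\Gamma+(f,w),\qquad \dot v=\nabla u,\qquad
\mathsf B(\partial_t)\begin{pmatrix}\varphi\\\psi\end{pmatrix}=\begin{pmatrix}0\\\varphi\end{pmatrix}.
\]

\section{Discretization}

\subsection{FEM--BEM spaces}

Take a shape-regular family of tetrahedral meshes of $\Omega$ with maximal diameter $h$. Let $\mathcal U_h$ be the space of continuous piecewise polynomials of degree $k$, and put $\mathcal V_h=\nabla\mathcal U_h$ and $\Psi_h=\gamma\,\mathcal U_h$. Let $\Phi_h$ be the space of discontinuous piecewise polynomials of degree $k-1$ on the boundary faces. On $X_h=\mathcal U_h\times\mathcal V_h$, with the $L^2$ inner product, define the skew-adjoint operator $J_h$ by
\[
\bigl(J_h(u,v),(w,z)\bigr)=-(v,\nabla w)+(\nabla u,z).
\]
Its norm is the maximum of $\|\nabla w\|/\|w\|$ over $\mathcal U_h\setminus\{0\}$. We impose the CFL condition
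\begin{equation}\label{cfl}
\tau\|J_h\|\le\nu .
\end{equation}
For comparison, the leapfrog method requires $\tau\|J_h\|<2$.

\subsection{Time discretization}

Let $F^n$ be the interpolant of $f(t_n+\theta\tau)$ at the Radau nodes, and let $y_h^0=0$. In step $n$ we determine $\varphi_h^n\in\PP(\Phi_h)$ and $\psi_h^n,\mu_h^n\in\PP(\Psi_h)$, together with $Y_h^n=(U_h^n,V_h^n)\in\PP(X_h)$ and $y_h^{n+1}=(u_h^{n+1},v_h^{n+1})\in X_h$. The interior variables result from the explicit step \eqref{expl} with $Z=\tau J_h$ and $G^n=\tau(g^n,0)$, where $g^n\in\PP(\mathcal U_h)$ is given by
\begin{equation}\label{int}
(g^n,w)=(F^n,w)-\langle\mu_h^n,\gamma w\rangle_\Gamma\qquad\text{for all } w\in\mathcal U_h .
\end{equation}
On the boundary we require, for all $\xi\in\Phi_h$ and $\eta\in\Psi_h$,
\begin{equation}\label{bdy}
\psi_h^n=\gamma U_h^n,\qquad
\Bigl\langle\begin{pmatrix}\xi\\\eta\end{pmatrix},\Bigl[\mathsf B(\pt)\begin{pmatrix}\varphi_h\\\psi_h\end{pmatrix}\Bigr]^n\Bigr\rangle_\Gamma=\langle\mu_h^n,\eta\rangle_\Gamma .
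\end{equation}
In space this is the symmetric coupling of Costabel \cite{Cos} and Han \cite{Han}. Finally, we put $p_h^0=0$ and $p_h^{n+1}=p_h^n+\tau\int_0^1U_h^n\,d\theta$.

\subsection{Computing the discrete solution}\label{sec:comp}

By linearity, $\gamma U_h^n=\widehat\psi^n-\mathsf H\mu_h^n$. Here $\widehat\psi^n$ results from an explicit step with $\mu_h^n=0$, and the matrix $\mathsf H$ on $\PP(\Psi_h)$ does not depend on $n$. Inserting this into \eqref{bdy} gives a square linear system for $(\varphi_h^n,\mu_h^n)$, with the same matrix in all steps. After it is solved, the explicit step is repeated with the correct $\mu_h^n$. As in \cite{BLS}, the only matrix to be inverted in the interior is the mass matrix. The boundary matrix is invertible by Lemma~\ref{lem:energy} below.

\section{Stability of the full discretization}

\subsection{Setting of the stability analysis}

From now on we assume \eqref{S}, \eqref{kappa} and \eqref{cfl}. Constants $C$ and $c$ may depend on $\Omega$, the shape regularity, $k$, $m$, $S$, $\nu$ and $\varrho$. They do not depend on $h$, $\tau$, $f$ or the number $n_*$ of steps. For sequences we write $dx^n=(x^n-x^{n-1})/\tau$ and
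\[
\|x\|_{\ell^1}=\tau\sum_{n<n_*}\|x^n\|,\qquad\|x\|_{\ell^2}^2=\sum_{n<n_*}\|x^n\|^2,\qquad\|x\|_{\ell^\infty}=\max_{n<n_*}\|x^n\| .
\]
Note that the $\ell^2$ norm carries no factor $\tau$. For the grid values $\by^n$ below, the maximum includes $n=n_*$. We have
\begin{equation}\label{seq}
\|x\|_{\ell^\infty}\le\|dx\|_{\ell^1},\qquad\|x\|_{\ell^2}^2\le\tau^{-1}\|x\|_{\ell^1}\|dx\|_{\ell^1}.
\end{equation}

Following \cite{LS,HS}, we consider pairs $\bw=(w,w^*)\in H^1(\Omega)\times H^1(\R^3\setminus\Gamma)$ with
\begin{equation}\label{trace}
\gamma^+w^*-\gamma^-w^*=\gamma w,\qquad\langle\xi,\gamma^-w^*\rangle_\Gamma=0\quad\text{for all }\xi\in\Phi_h .
\end{equation}
Norms and inner products of pairs are those of $L^2(\Omega)\times L^2(\R^3)$, and $\nabla\bw=(\nabla w,\nabla w^*)$, with the second gradient taken in $\R^3\setminus\Gamma$. Such pairs satisfy
\begin{equation}\label{poinc}
\|w\|_{H^1(\Omega)}+\|w^*\|_{H^1(\Omega)}\le C\|\nabla\bw\| .
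\end{equation}
For $w^*$ this is Poincar\'e's inequality, since $\gamma^-w^*$ has mean zero. For $w$ it then follows from Sobolev's inequality, applied to $w^*+1_\Omega w\in H^1(\R^3)$.

Let $\cW$ be the space of pairs with \eqref{trace} and $w\in\mathcal U_h$. It is dense in $\mathcal H=\mathcal U_h\times L^2(\R^3)$. The gradient with domain $\cW$ is a closed operator $\mathcal G$ from $\mathcal H$ to $\mathcal H_1=\mathcal V_h\times L^2(\R^3)^3$. Therefore
\[
\cJ(\mathbf u,\mathbf v)=(-\mathcal G^*\mathbf v,\mathcal G\mathbf u)
\]
is skew-adjoint on $\mathcal X=\mathcal H\times\mathcal H_1$. Let $\Pi$ be the orthogonal projection of $\mathcal X$ onto its interior part $X_h$. Put $\cT=b(\tau J_h)a(\tau J_h)^{-1}\Pi$, so that $\|\cT\|\max|\chi|\le\kappa$. We study the perturbed scheme
\begin{equation}\label{pert}
\begin{gathered}
(\bY^n)'+\bal^n\ell_0+\bbe^n\ell_1=\tau\cJ\bY^n+\tau\bF^n,\qquad\bY^n(0)=\by^n+\bal^n,\qquad\by^{n+1}=\bY^n(1)+\bbe^n,\\
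\bbe^n=\cT(\chi*\bal)^n+\bep^n .
\end{gathered}
\end{equation}
The estimates below hold also with $\cT$ replaced by $0$. For $\cT=0$, $\bep=0$ and $\by^0=0$, the scheme is the Radau IIA method $\pt\bY=\cJ\bY+\bF$.

\begin{lemma}\label{lem:lift}
Extend a solution of \eqref{expl}, \eqref{int}, \eqref{bdy} by the fields
\[
U^*=\mathsf S(\pt)\pt\varphi_h+\mathsf D(\pt)\psi_h,\qquad V^*=(\pt)^{-1}\nabla U^* .
\]
Then $\bY=((U_h,U^*),(V_h,V^*))$ solves \eqref{pert} with $\bep=0$. Here $\bF$ has the $L^2$ projection of $F$ as its $\mathcal U_h$ component and is zero otherwise.
\end{lemma}

\begin{proof}
The relations \eqref{jumps} remain true with $\pt$ in place of $s$, and $\pt U^*=\nabla\cdot V^*$, $\pt V^*=\nabla U^*$ in $\R^3\setminus\Gamma$. Thus the starred fields perform steps \eqref{step} with $\beta=0$. Taking $\eta=0$ in \eqref{bdy} shows that $(U_h,U^*)\in\cW$. For $\bw\in\cW$, Green's formula, \eqref{trace} and \eqref{bdy} give
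\[
(\nabla\cdot V^*,w^*)+(V^*,\nabla w^*)=\langle\varphi_h,\gamma^-w^*\rangle_\Gamma-\langle\gamma_n^+V^*,\gamma w\rangle_\Gamma=\langle\mu_h,\gamma w\rangle_\Gamma .
\]
Hence $\mathbf V=(V_h,V^*)$ is in the domain of $\mathcal G^*$, with
\[
(-\mathcal G^*\mathbf V,\bw)=-(V_h,\nabla w)-\langle\mu_h,\gamma w\rangle_\Gamma+(\nabla\cdot V^*,w^*).
\]
Together with \eqref{int} and \eqref{beta}, this is the assertion.
\end{proof}

\subsection{Discrete field energy}

\begin{lemma}\label{lem:energy}
The solutions of \eqref{pert} satisfy
\[
\|\by\|_{\ell^\infty}+\|\bY\|_{\ell^\infty}+\|\bal\|_{\ell^2}\le C\bigl(\|\by^0\|+\|\bF\|_{\ell^1}+\|\bep\|_{\ell^2}\bigr).
\]
The scheme \eqref{expl}, \eqref{int}, \eqref{bdy} has a unique solution.
\end{lemma}

\begin{proof}
(a) Parseval's formula and causality give $\|\bbe\|_{\ell^2}\le\kappa\|\bal\|_{\ell^2}+\|\bep\|_{\ell^2}$. By convexity,
\[
\|\bbe\|_{\ell^2}^2\le\kappa\|\bal\|^2_{\ell^2}+(1-\kappa)^{-1}\|\bep\|^2_{\ell^2},
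\]
and the same holds on every shorter time interval. We sum \eqref{energy} and use that $\cJ$ is skew-adjoint. For $n\le n_*$ this yields
\[
\|\by^n\|^2+(1-\kappa)\sum_{j<n}\|\bal^j\|^2\le\|\by^0\|^2+(1-\kappa)^{-1}\|\bep\|_{\ell^2}^2+2\|\bF\|_{\ell^1}\|\bY\|_{\ell^\infty}.
\]
Lemma~\ref{lem:step} gives $\|\bY\|_{\ell^\infty}\le C(\|\by\|_{\ell^\infty}+\|\bal\|_{\ell^2}+\|\bep\|_{\ell^2}+\|\bF\|_{\ell^1})$. Young's inequality proves the bound.

(b) A solution of the homogeneous boundary system of Section~\ref{sec:comp} defines a first step with zero data. By Lemma~\ref{lem:lift} and part (a), $\bY^0=0$. Then $\varphi_h^0=\psi_h^0=0$ by \eqref{jumps}, and $\mu_h^0=0$ by \eqref{bdy}. So the matrix is invertible.
\end{proof}

\begin{remark}\label{rem:even}
Suppose only that $S(z)=e^z+O(z^{2m})$ and $|S|\le1$ on $\mi[-\nu,\nu]$, and omit the predictor, that is, put $\widehat\alpha^n=0$. Then \eqref{ab} gives $\|\bbe^n\|\le\|\Pi\bal^n\|$ in every step. By \eqref{energy}, the field energy $\frac12\|\by^n\|^2$ does not increase in steps with $F^n=0$. This covers the classical fourth-order Runge--Kutta method with $m=2$ and $\nu=2\sqrt2$. The error bound below is not claimed for this variant.
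\end{remark}

\subsection{Boundary functions}

For $\by=((u,u^*),(v,v^*))$ in the domain of $\cJ$, the starred components of $\cJ\by$ are $\nabla\cdot v^*$ and $\nabla u^*$. So the trace theorems give
\begin{equation}\label{graph}
\|\gamma u\|_{H^{1/2}(\Gamma)}+\|\gamma_n^-v^*-\gamma_n^+v^*\|_{H^{-1/2}(\Gamma)}\le C(\|\by\|+\|\cJ\by\|).
\end{equation}
The boundary functions are therefore controlled by the next lemma. For implicit Runge--Kutta methods, bounds in the graph norm are studied in \cite{RSM}.

\begin{lemma}\label{lem:graph}
The solutions of \eqref{pert} with $\by^0=0$ satisfy
\[
\|\cJ\bY\|_{\ell^\infty}\le C\bigl(\|d\bF\|_{\ell^1}+\|d\bep\|_{\ell^2}+\tau^{-1}\|\bep\|_{\ell^\infty}\bigr).
\]
\end{lemma}

\begin{proof}
The difference quotients of all sequences again solve \eqref{pert}, with zero initial value. Lemma~\ref{lem:energy} bounds $\|d\by\|_{\ell^\infty}+\|d\bal\|_{\ell^2}$ by $C(\|d\bF\|_{\ell^1}+\|d\bep\|_{\ell^2})$. Since $\chi(\zeta)/(1-\zeta)$ has summable coefficients,
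\[
\|\bbe^n\|\le C\tau\|d\bal\|_{\ell^2}+\|\bep^n\| .
\]
Lemma~\ref{lem:step} gives $\|\cJ\bY^n\|\le C(\|d\by^{n+1}\|+\tau^{-1}\|\bbe^n\|+\|\bF^n\|)$, and \eqref{seq} completes the proof.
\end{proof}

\section{Local bounds for the time-discrete whole-space problem}

In this section $P$ is the solution of
\begin{equation}\label{whole}
(\pt)^2P-\Delta P=F\quad\text{in }\R^3,\qquad U=\pt P,
\end{equation}
where $F^n$ has support in $\overline\Omega$. For $F^n\in\PP(H^{-2}(\R^3))$, the Fourier transform and \eqref{res} show that there is a unique solution with $P^n\in\PP(L^2(\R^3))$.

\subsection{Decomposition into damped plane waves}

We use the translation representation of Lax \& Phillips \cite{LP} with an exponential weight. Let $\lambda=-1+\mi\rho$ with $\rho\in\R$, and let $\omega$ range over the unit sphere. For integer $\sigma$, let $\cY_\sigma$ be the Hilbert space with norm
\[
\|w\|_\sigma^2=\iint|\lambda|^{2\sigma+2}|w(\lambda,\omega)|^2\,d\rho\,d\omega .
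\]
Define
\[
(\cA g)(\lambda,\omega)=\int_{\R^3}e^{-\lambda\omega\cdot x}g(x)\,dx,\qquad
(\cB w)(x)=-\frac1{2(2\pi)^3}\iint\lambda^2e^{\lambda\omega\cdot x}w(\lambda,\omega)\,d\rho\,d\omega .
\]

\begin{lemma}\label{lem:plane}
For $g$ supported in a fixed ball we have $\|\cA g\|_\sigma\le C\|g\|_{H^\sigma(\R^3)}$. For $\sigma\ge0$ we have $\|\cB w\|_{H^\sigma(\Omega)}\le C\|w\|_\sigma$. If $\pt W=\lambda W+\cA F$, then
\begin{equation}\label{decay}
\|W^n\|_\sigma\le C\tau\sum_{j\le n}e^{-c(t_n-t_j)}\|\cA F^j\|_\sigma ,
\end{equation}
and $P=\cB(\lambda^{-1}W)$ in $\Omega$. If $F^n\in\PP(L^2)$, also $U=\cB W$ in $\Omega$. The same representations hold for $p$ and $u$, with the solution of $\dot w=\lambda w+\cA f$, $w(0)=0$.
\end{lemma}

\begin{proof}
(a) Polar coordinates and the bound $\sup_{|\xi|\le1}|\widehat g(\xi)|\le C\|g\|_{H^\sigma}$ give
\[
\iint(1+\rho^2)^{\sigma+1}|\widehat g(\rho\omega)|^2\,d\rho\,d\omega\le C\|g\|^2_{H^\sigma}.
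\]
For fixed $\omega$, the function $\rho\mapsto\widehat g(\rho\omega)$ is the Fourier transform of the Radon transform of $g$, which is supported in a fixed interval. Replacing $\mi\rho$ by $-1+\mi\rho$ multiplies the Radon transform by an exponential function. On distributions with such support this is bounded in $H^{\sigma+1}(\R)$, which proves the bound for $\cA$. The bound for $\cB$ with $\sigma=0$ follows by duality. For $\sigma>0$, note that $\nabla_x$ acts on $\cB w$ as multiplication of $w$ by $\lambda\omega$.

(b) For $z=\tau\lambda$, $y=1$ and $\beta=G=0$, identity \eqref{energy} gives $|R(z)|^2+2\tau\|Y\|^2\le1$. Since $|R(z)|=|Y(1)|\le C\|Y\|$, we obtain $|R(\tau\lambda)|\le e^{-c\tau}$. With Lemma~\ref{lem:step} this proves \eqref{decay}.

(c) Let $F$ be smooth in $x$. The functions $W_\pm=\widehat U\pm\mi|\xi|\widehat P$ satisfy $\pt W_\pm=\pm\mi|\xi|W_\pm+\widehat F$. For $\xi=\rho\omega$ with $\rho>0$, this means $W_\pm(\xi)=W(\pm\mi\rho,\pm\omega)$. Fourier inversion in polar coordinates now gives the two representations, with the integration in $\cB$ taken over the imaginary $\lambda$-axis. The integrands are analytic and rapidly decreasing in the strip $-1\le\Re\lambda\le0$, so the path can be moved to $\Re\lambda=-1$.

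For general $F$ we mollify. The limit may be taken because $|W^n|\le C_{n,\tau}|\lambda|^{-1}\max_{j\le n}|\cA F^j|$ pointwise in $(\lambda,\omega)$, by \eqref{res}. The argument for $p$ and $u$ is the same.
\end{proof}

\subsection{Smooth and rough inhomogeneities}

We abbreviate $M=M(t_{n_*})$.

\begin{lemma}\label{lem:smooth}
Let $F$ be the Radau interpolant of $f$, and let $X=H^{k+1}(\Omega)$. For $0\le i\le3$, $0\le j\le m+2$ and $1\le n\le n_*$,
\begin{align}
\|d^j(\pt)^iP\|_{\ell^1(X)}&\le CM,\label{sm1}\\
\|d^j\jmp P\|_{\ell^1(X)}+\|d^j\jmp U\|_{\ell^1(X)}&\le CM\tau^m,\label{sm2}\\
\|P^{n-1}(1)-p(t_n)\|_X+\|U^{n-1}(1)-u(t_n)\|_X&\le CM\tau^{2m-1}.\label{sm3}
\end{align}
\end{lemma}

\begin{proof}
Applying $d^j$ amounts to replacing $f$ by its $j$th backward difference quotient, whose $L^1$ norm in time is at most that of $\partial_t^jf$. So it suffices to treat $j=0$ and to count $j$ further time derivatives. We use repeatedly that, for a function $g$ of time,
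\[
\tau\sum_{n<n_*}\max_{[t_n,t_{n+1}]}\|g\|\le\int_0^{t_{n_*}}(\|g\|+\|\dot g\|)\,dt .
\]
Interpolation reproduces polynomials in $\PP$, and $F^{n-1}(1)=f(t_n)$. Hence, with maxima over $[t_n,t_{n+1}]$,
\[
\|(F^n)^{(i)}(0)\|\le C\tau^i\max\|\partial_t^if\|\quad(i<m),\qquad\|(\pt F)^n\|\le C\max\|\dot f\| .
\]

(a) By \eqref{decay}, $\|W\|_{\ell^1(\cY_\sigma)}\le C\|F\|_{\ell^1(H^\sigma)}$. This bounds $P$ and $U$ in $\ell^1(H^{k+3}(\Omega))$. The identities $(\pt)^2P=\Delta P+F$ and $(\pt)^3P=\Delta U+\pt F$ give \eqref{sm1}.

(b) Relation \eqref{rel} reads
\[
q_0(\tau\lambda)\jmp W^n=(\tau\lambda)^mW^{n-1}(1)+\tau\sum_{i<m}(\tau\lambda)^{m-1-i}(\cA F^n)^{(i)}(0).
\]
Every term on the right contains the factor $\tau^m$, and $|q_0|\ge c$ in the left half-plane. This gives \eqref{sm2}. It uses $k+1+m$ derivatives of $f$ in space and at most $m+j\le2m+2$ in time.

(c) With $z=\tau\lambda$, the error of one step from the exact value $w(t_n)$ has the form
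\[
(R(z)-e^z)w(t_n)+\tau L_z[\cA f(t_n+\cdot\,\tau)].
\]
The functional $L_z$ is a combination of values at the nodes and an integral over $[0,1]$, with weights bounded uniformly in $\Re z\le0$. The order conditions give
\[
|R(z)-e^z|\le C|z|^{2m},\qquad |L_z[\theta^i]|\le C|z|^{2m-1-i}\quad(i\le2m-2)
\]
for $|z|\le1$, and by boundedness these hold in the whole left half-plane. By Taylor expansion of $f$, the $\cY_{k+1}$ norm of the local error is at most
\[
C\tau^{2m}\Bigl(\|w(t_n)\|_{k+1+2m}+\sum_{i\le2m-1}\max_{[t_n,t_{n+1}]}\|\partial_t^if\|_{H^{k+1+2m}}\Bigr).
\]
Since $|e^{\lambda t}|=e^{-t}$, we have $\tau\sum_n\|w(t_n)\|_{k+1+2m}\le CM$. As $|R|\le1$, the global error is at most the sum of the local errors. This proves \eqref{sm3}.
\end{proof}

\begin{lemma}\label{lem:rough}
For $F^n\in\PP(H^{-2}(\R^3))$ with support in $\overline\Omega$,
\[
\|P\|_{\ell^\infty(L^2(\Omega))}\le C\bigl(\|F\|_{\ell^\infty(H^{-2})}+\|dF\|_{\ell^\infty(H^{-2})}\bigr).
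\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:plane} and the second bound of Lemma~\ref{lem:step}, with $Z=\tau\lambda$ on $\cY_{-2}$, give
\[
\|P^n\|_{L^2(\Omega)}\le C\|\lambda^{-1}W^n\|_0=C\|\lambda W^n\|_{-2}\le C\bigl(\|dW^n\|_{-2}+\|\cA F^n\|_{-2}\bigr).
\]
Now apply \eqref{decay} to $dW$.
\end{proof}

\section{Error bound for an implicit comparison scheme}

From here on $F$ is the Radau interpolant of $f$, and $P$ solves \eqref{whole}. With $\bF$ as in Lemma~\ref{lem:lift}, let $\widetilde\bY=(\widetilde{\mathbf U},\widetilde{\mathbf V})$ solve $\pt\widetilde\bY=\cJ\widetilde\bY+\bF$. This implicit solution serves only for the analysis. We put $\widetilde\bal=\jmp{\widetilde\bY}$ and $\widetilde{\mathbf P}=(\pt)^{-1}\widetilde{\mathbf U}$. Then $\widetilde{\mathbf P}$ has values in $\cW$, $\widetilde{\mathbf V}=\nabla\widetilde{\mathbf P}$, and
\begin{equation}\label{impl}
((\pt)^2\widetilde{\mathbf P},\bw)+(\nabla\widetilde{\mathbf P},\nabla\bw)=(F,w)\qquad\text{for all }\bw\in\cW .
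\end{equation}

\subsection{Consistency errors}

For a function $z$ on $\R^3$ we write $\iota z=(z|_\Omega,1_{\Omega^+}z)$. For pairs, let $\|\bw\|_{1}^2=\|\bw\|^2+\|\nabla\bw\|^2$. For $z\in H^2(\R^3)$, define $\cR z\in\cW$ by
\[
(\nabla\cR z,\nabla\bw)+(\cR z,\bw)=(\iota(z-\Delta z),\bw)\qquad\text{for all }\bw\in\cW .
\]

\begin{lemma}\label{lem:cons}
Let $1\le l\le k$ and $z\in H^{l+1}(\R^3)$. There is $\cI z\in\cW$, with second component vanishing in $\Omega$, such that
\begin{equation}\label{approx}
\|\iota z-\cI z\|_1+\|\iota z-\cR z\|_1\le Ch^l\|z\|_{H^{l+1}(\Omega)} .
\end{equation}
For every pair $\bw$ with \eqref{trace},
\begin{equation}\label{green}
(\nabla\iota z,\nabla\bw)+(\iota\Delta z,\bw)=-\langle\partial_nz,\gamma^-w^*\rangle_\Gamma,\qquad
|\langle\partial_nz,\gamma^-w^*\rangle_\Gamma|\le Ch^l\|z\|_{H^{l+1}(\Omega)}\|\nabla\bw\| .
\end{equation}
\end{lemma}

\begin{proof}
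Let $I_h$ be the Lagrange interpolation operator, and let $\mathcal E:H^1(\Omega)\to H^1(\R^3)$ be a bounded extension. The pair
\[
\cI z=\bigl(I_hz,\ 1_{\Omega^+}(z+\mathcal E(I_hz-z))\bigr)
\]
lies in $\cW$ and satisfies the stated bound.

The identity in \eqref{green} is Green's formula in $\Omega$ and $\Omega^+$. Let $Q_h$ be the $L^2(\Gamma)$ projection onto $\Phi_h$. Since $Q_h\gamma^-w^*=0$ and $\partial_nI_hz\in\Phi_h$, the boundary term is at most
\[
\|\partial_n(z-I_hz)\|_{L^2(\Gamma)}\,\|(I-Q_h)\gamma^-w^*\|_{L^2(\Gamma)}\le Ch^{l-1/2}\|z\|_{H^{l+1}(\Omega)}\,h^{1/2}\|w^*\|_{H^1(\Omega)} .
\]
With \eqref{poinc} this proves \eqref{green}. Finally, for $\bw=\cR z-\cI z$ the definition of $\cR$ gives
\[
\|\bw\|_1^2=(\iota z-\cI z,\bw)+(\nabla(\iota z-\cI z),\nabla\bw)+\langle\partial_nz,\gamma^-w^*\rangle_\Gamma ,
\]
which yields the bound for $\cR z$.
\end{proof}

\subsection{Error in the energy norm}

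\begin{lemma}\label{lem:impl}
The error $\bE=(E,E^*)=\widetilde{\mathbf P}-\iota P$ satisfies
\begin{equation}\label{E}
\|d^j(\pt)^{i+1}\bE\|_{\ell^\infty}+\|d^j(\pt)^i\nabla\bE\|_{\ell^\infty}\le CMh^k\qquad(0\le i\le2,\ 0\le j\le1).
\end{equation}
For $0\le j\le m+1$, the interior jumps satisfy
\begin{equation}\label{aj}
\|d^j\Pi\widetilde\bal\|_{\ell^2}\le CM(h^k+\tau^{m-1/2}),\qquad\|d^j\Pi\widetilde\bal\|_{\ell^\infty}\le CM(h^k+\tau^m).
\end{equation}
\end{lemma}

\begin{proof}
(a) Put $\boldsymbol\Theta=\widetilde{\mathbf P}-\cR P$ and $\mathbf e=(\pt\boldsymbol\Theta,\nabla\boldsymbol\Theta)$. By \eqref{whole}, \eqref{impl} and the definition of $\cR$,
\[
((\pt)^2\boldsymbol\Theta,\bw)+(\nabla\boldsymbol\Theta,\nabla\bw)=\bigl((\iota-\cR)((\pt)^2P-P),\bw\bigr)\qquad\text{for all }\bw\in\cW .
\]
Thus $\pt\mathbf e=\cJ\mathbf e+\mathbf D$, where by \eqref{approx} and \eqref{sm1}
\[
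\|d^j(\pt)^i\mathbf D\|_{\ell^1}\le CMh^k\qquad(i\le1,\ j\le m+2).
\]
The operators $d$ and $\pt$ commute with this equation. Lemma~\ref{lem:energy} with $\cT=0$ gives
\[
\|d^j(\pt)^i\mathbf e\|_{\ell^\infty}+\|d^j\jmp{\mathbf e}\|_{\ell^2}\le CMh^k\qquad(i\le1,\ j\le m+2).
\]
For $j\le1$, Lemma~\ref{lem:graph} and \eqref{seq} give the same $\ell^\infty$ bound for $d^j(\pt)^2\mathbf e=\cJ d^j\pt\mathbf e+d^j\pt\mathbf D$. The remaining part $(\cR-\iota)P$ of $\bE$ is bounded by \eqref{approx}, \eqref{sm1} and \eqref{seq}. This proves \eqref{E}.

(b) We have $\widetilde\bal=\jmp{\mathbf e}+(\cR\jmp U,\nabla\cR\jmp P)$, and the first term was bounded in (a). By \eqref{approx}, the interior part of the second is bounded by the $H^{k+1}(\Omega)$ norms of $\jmp U$ and $\jmp P$. So \eqref{sm2} and \eqref{seq} give \eqref{aj}.
\end{proof}

\subsection{Error in the $L^2$ norm}

A duality argument for $\cR$ would involve the Dirichlet problem in $\Omega$, through the values of $w^*$ in $\Omega$. On a non-convex domain this problem lacks $H^2$ regularity. We therefore discard these values and regard the rest of the error as a wave in the whole space.

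\begin{lemma}\label{lem:L2}
We have $\|E\|_{\ell^\infty(L^2(\Omega))}+\|\pt E\|_{\ell^\infty(L^2(\Omega))}\le CMh^{k+1}$.
\end{lemma}

\begin{proof}
Let $\overline E$ equal $E$ in $\Omega$ and $E^*$ in $\Omega^+$, and put $\overline F=(\pt)^2\overline E-\Delta\overline E$. Let $z\in H^2(\R^3)$. The pair $\bE$ satisfies \eqref{trace}, so \eqref{green} gives
\[
\langle\overline F,z\rangle=((\pt)^2\bE,\iota z)+(\nabla\bE,\nabla\iota z)+\langle\partial_nz,\gamma^-E^*\rangle_\Gamma .
\]
The second component of $\cI z$ vanishes in $\Omega$. By \eqref{impl}, \eqref{whole}, and \eqref{green} applied to $P$,
\[
((\pt)^2\bE,\cI z)+(\nabla\bE,\nabla\cI z)=0 .
\]
We subtract this identity and apply Lemma~\ref{lem:cons} with $l=1$ to obtain
\[
|\langle\overline F,z\rangle|\le Ch\,\|z\|_{H^2(\Omega)}\bigl(\|(\pt)^2\bE\|+\|\nabla\bE\|\bigr).
\]
In particular, $\overline F$ has support in $\overline\Omega$. The same inequality holds after applying $d^j(\pt)^i$. Hence, by \eqref{E},
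\[
\|d^j(\pt)^i\overline F\|_{\ell^\infty(H^{-2})}\le CMh^{k+1}\qquad(i,j\le1).
\]
Lemma~\ref{lem:rough}, applied to $\overline E$ and to $\pt\overline E$, gives the result.
\end{proof}

\section{Error bound for the full discretization}

\begin{theorem}\label{thm:main}
Let $k,m\ge1$, and let $\Omega$ and $f$ be as in Section~\ref{sec:problem}. Let $S$, $\nu$ and $\varrho$ satisfy \eqref{S} and \eqref{kappa}; such $S$ and $\varrho$ exist for every $m$ and $\nu$. If $\tau\le1$ and the CFL condition \eqref{cfl} holds, then the scheme \eqref{expl}, \eqref{int}, \eqref{bdy} has a unique solution. For all $n\ge1$, its errors at $t=n\tau$ satisfy
\[
\|p_h^n-p(t)\|_{L^2(\Omega)}+\|u_h^n-u(t)\|_{L^2(\Omega)}\le C\,M(t)\,(h^{k+1}+\tau^{2m-1})
\]
and
\begin{multline*}
\|v_h^n-v(t)\|_{L^2(\Omega)^3}+\|\varphi_h^{n-1}(1)-\varphi(t)\|_{H^{-1/2}(\Gamma)}+\|\psi_h^{n-1}(1)-\psi(t)\|_{H^{1/2}(\Gamma)}\\
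\le C\,M(t)\,(h^k+\tau^{2m-1}).
\end{multline*}
Here $M(t)$ is the norm \eqref{M} of the data, and $C$ is independent of $h$, $\tau$, $t$ and $f$.
\end{theorem}

\begin{proof}
Existence and uniqueness were shown in Lemma~\ref{lem:energy}. We take $n_*=n$.

(a) We first compare the implicit scheme with the exact solution, using the values $\widetilde{\mathbf P}^{n-1}(1)$ and $\widetilde\by^n=\widetilde\bY^{n-1}(1)$. Lemma~\ref{lem:L2} and \eqref{sm3} give the first bound of the theorem for their interior components. The errors in $v$ and $\psi$ are bounded by \eqref{E} with $i=0,1$, the trace theorem and \eqref{sm3}.

Put $\widetilde\varphi=\gamma_n^-\widetilde V^*-\gamma_n^+\widetilde V^*$. Then $\widetilde\varphi+\partial_nP$ is the jump of the normal trace of $\nabla E^*$. The divergence of $\nabla E^*$ in $\R^3\setminus\Gamma$ is $(\pt)^2E^*$. So \eqref{E} gives $\|\widetilde\varphi+\partial_nP\|_{H^{-1/2}(\Gamma)}\le CMh^k$, and \eqref{sm3} bounds $\partial_nP^{n-1}(1)-\partial_np(t)$. Thus the implicit scheme satisfies both estimates.

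(b) Let $\bY$ be the extended solution of Lemma~\ref{lem:lift}. The difference $\bY-\widetilde\bY$ solves \eqref{pert} with zero initial value, $\bF=0$, and
\[
\bep=\cT(\chi*\widetilde\bal)=\tau^m\,\cT\bigl(\chi^\circ*d^m\Pi\widetilde\bal\bigr),\qquad\chi^\circ(\zeta)=(1-\varrho\zeta)^{-m}.
\]
The coefficients of $\chi^\circ$ are summable, so \eqref{aj} gives
\[
\|\bep\|_{\ell^2}+\|d\bep\|_{\ell^2}\le CM(\tau^mh^k+\tau^{2m-1/2}),\qquad
\tau^{-1}\|\bep\|_{\ell^\infty}\le CM(\tau^{m-1}h^k+\tau^{2m-1}).
\]
By Young's inequality, $\tau^mh^k\le h^{k+1}+\tau^{m(k+1)}\le h^{k+1}+\tau^{2m}$. Lemmas~\ref{lem:energy} and~\ref{lem:graph} therefore yield
\begin{align*}
\|\by-\widetilde\by\|_{\ell^\infty}+\|\bY-\widetilde\bY\|_{\ell^\infty}&\le CM(h^{k+1}+\tau^{2m-1/2}),\\
\|\cJ(\bY-\widetilde\bY)\|_{\ell^\infty}&\le CM(h^k+\tau^{2m-1}).
\end{align*}
With \eqref{jumps}, \eqref{graph} and part (a), this proves the bounds for $u$, $v$, $\varphi$ and $\psi$.

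(c) Put $\mathbf p^n=\tau\sum_{j<n}\int_0^1\mathbf U^j\,d\theta\in\cW$, whose first component is $p_h^n$. We integrate the $\mathcal H_1$ component of \eqref{pert} over $\theta$ and use $\int_0^1\ell_i\,d\theta=1$. This shows that $\nabla\mathbf p^n$ is the $\mathcal H_1$ component of $\by^n$. Likewise, $\nabla\widetilde{\mathbf P}^{n-1}(1)$ is that of $\widetilde\by^n$. By \eqref{poinc}, the first component of $\mathbf p^n-\widetilde{\mathbf P}^{n-1}(1)$ is bounded in $H^1(\Omega)$ by $C\|\by^n-\widetilde\by^n\|$. Parts (a) and (b) now give the bound for $p$.
\end{proof}

By the reduction \eqref{lift}, the theorem covers smooth initial values supported in $\Omega$, with $M(t)$ formed from $f-\ddot\pi+\Delta\pi$. In particular, if the inhomogeneity is smooth and vanishes after a finite time, then $M(t)$ is bounded, and both error bounds hold uniformly for $0<t<\infty$.

\end{document}
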